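\documentclass[oneside,reqno,11pt]{amsart}

\usepackage{geometry}
\usepackage{mathtools}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hloc}{h_\mathrm{loc}}
\newcommand{\LL}{\mathbb{L}}

\title[Local entropy equals categorical entropy]{On the equality of local and categorical entropy for endomorphisms of local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

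\begin{abstract}
An endomorphism of finite length of a noetherian local ring has a local entropy, defined by colengths of ideals, and a categorical entropy, defined by its action on perfect complexes with finite length cohomology.
Majidi-Zolbanin and Miasnikov proved that the first is at most the second, with equality for regular rings and for the Frobenius map of a complete ring.
We prove that equality holds for every such endomorphism of every noetherian local ring.
When the induced extension of residue fields is finite, the common value is the logarithm of the spectral radius of an explicit matrix of degrees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Local entropy}

Let $(R,\m,k)$ be a commutative noetherian local ring.
A local endomorphism $\varphi : R \to R$ is said to be of {\em finite length} if the length
\begin{equation*}
\lambda(\varphi) \coloneqq \ell(R/\varphi(\m)R)
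\end{equation*}
is finite.
Examples are the Frobenius map and the germ of a finite self-map of a variety at a fixed point.
Majidi-Zolbanin--Miasnikov--Szpiro attached the following invariant to such a map.

\begin{thm}[{\cite{MMS}}]
For every endomorphism $\varphi$ of finite length, the limit
\begin{equation*}
\hloc(\varphi) \coloneqq \lim_{n \to \infty} \frac{\log\lambda(\varphi^n)}{n}
\end{equation*}
exists. It is called the {\em local entropy} of $\varphi$.
\end{thm}

A second invariant comes from homological algebra.
Let $\D(R)$ be the triangulated category of perfect complexes over $R$ whose cohomology has finite length.
The derived pullback $\LL\varphi^*$ is an exact endofunctor of $\D(R)$.
It therefore has a {\em categorical entropy} $h_t(\LL\varphi^*)$ in the sense of Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK}, which is a function of a real parameter $t$ (see Definition \ref{cat-ent}).
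Majidi-Zolbanin--Miasnikov compared the two.

\begin{thm}[{\cite{MM}}]\label{mm-thm}
For every endomorphism $\varphi$ of finite length, we have
\begin{equation*}
\hloc(\varphi) \leq h_t(\LL\varphi^*).
\end{equation*}
Equality holds if $R$ is regular, or if $R$ is complete of prime characteristic and $\varphi$ is the Frobenius map.
\end{thm}

Their work leaves the general case open.

\begin{ques}\label{main-ques}
Does $h_t(\LL\varphi^*) = \hloc(\varphi)$ hold for every endomorphism of finite length of every noetherian local ring?
\end{ques}

This is a local counterpart of a theorem of Kikuta--Takahashi \cite{KT}: for a surjective endomorphism of a smooth complex projective variety, the categorical entropy of the pullback equals the topological entropy.
In a related direction, Matsui--Takahashi \cite{MT} computed the categorical entropy of the Frobenius pushforward on the bounded derived category.

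We answer Question \ref{main-ques} affirmatively, with no assumption on the characteristic, the residue field or the singularities of $R$.

\subsection{Comparison with the smooth case}

Categorical entropy is the growth rate of the {\em complexity} $\delta_t(G,E)$, a weighted count of the cones needed to build an object $E$ from a generator $G$.
Upper bounds for it are usually obtained by replacing it with a count of cohomology.
For smooth and proper categories this is done by resolving the diagonal \cite{DHKK}.
For categories with a finite length heart having finitely many simple objects it is done by using composition series, and the resulting count is comparable to the mass studied by Ikeda \cite{Ike}.
The quantity that we use is the following:
\begin{center}
\begin{tabular}{|c|c|}\hline
category & substitute for $\delta_t(G,E)$\\ \hline
smooth and proper & $\sum_i \dim \mathrm{Hom}(G,E[i])\, e^{-it}$\\ \hline
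$\D(R)$ & $m_t(E) \coloneqq \sum_i \ell(H^i(E))\, e^{-it}$\\ \hline
\end{tabular}
\end{center}

If $R$ is regular, then $k$ belongs to $\D(R)$ and composition series give $\delta_t(k,E) = m_t(E)$.
For singular $R$ there are two obstacles.
First, $k$ is not perfect, and the complexity is in general not bounded by any multiple of $m_t$ (see Example \ref{width-ex}).
Second, the iterated pullbacks of a generator are Koszul complexes, and the local entropy sees only their zeroth homology.
We remove the two obstacles separately, by estimates which do not involve $\varphi$.

\subsection{Main results}

The {\em width} $w(E)$ of a perfect complex is the smallest length of a complex of finite free modules representing it (see Definition \ref{mass}).
Our first result says that complexity and mass are comparable on complexes of bounded width, however large their ranks are.

\begin{thm}[see Theorem \ref{mass-thm}]\label{intro-mass}
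There is a sequence of generators of $\m$ whose Koszul complex $G$ has the following property.
For every $0 \neq E \in \D(R)$ and $t \in \mathbb{R}$,
\begin{equation*}
\frac{m_t(E)}{m_t(G)} \leq \delta_t(G,E) \leq m_t(E) \sum_{j=0}^{\lfloor w(E)/2 \rfloor} \left( e^t (m_t(G)-1) \right)^j.
\end{equation*}
\end{thm}

The second result bounds all of the Koszul homology by its zeroth part.
Uniform bounds of this kind for systems of parameters were studied by Klein--Ma--Quy--Smirnov--Yao \cite{KMQSY}.
We need longer sequences, and rings which may fail to be equidimensional.

\begin{thm}[see Theorem \ref{koszul-thm}]\label{intro-koszul}
For every $r \geq 0$ there is a constant $C$ such that
\begin{equation*}
\sum_i \ell(H_i(y;R)) \leq C \cdot \ell(R/yR)
\end{equation*}
for every sequence $y$ of at most $r$ elements generating an $\m$-primary ideal.
\end{thm}

Together they give our main theorem.
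It compares the complexity and the colength up to a bounded factor, which is more precise than an equality of growth rates.

\begin{thm}[see Theorem \ref{main-thm}]
Let $G$ be a split-generator of $\D(R)$ and $t \in \mathbb{R}$.
There is a constant $C \geq 1$ such that
\begin{equation*}
C^{-1} \lambda(\varphi) \leq \delta_t(G,\LL\varphi^*G) \leq C \lambda(\varphi)
\end{equation*}
for every endomorphism $\varphi$ of finite length of $R$.
In particular,
\begin{equation*}
h_t(\LL\varphi^*) = \hloc(\varphi).
\end{equation*}
\end{thm}

Suppose now that $[k:\varphi(k)]$ is finite.
The degrees with which $\varphi$ maps the formal branches of $\mathrm{Spec}\,R$ onto each other then form a matrix $A_\varphi$ (see Definition \ref{deg-matrix}).
Using the main theorem and the multiplicity bounds of \cite{Lec,KMQSY}, we obtain a formula of Gromov--Yomdin type.
It also determines the polynomial entropy $h_t^\mathrm{pol}$ of Fan--Fu--Ouchi \cite{FFO}.

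\begin{thm}[see Theorem \ref{deg-thm}]
If $[k:\varphi(k)] < \infty$, then for every $t \in \mathbb{R}$ we have:
\begin{enumerate}
\item $h_t(\LL\varphi^*) = \log\rho(A_\varphi)$, and some positive power of $\rho(A_\varphi)$ is an integer.
\item $h_t^\mathrm{pol}(\LL\varphi^*) = 0$.
\end{enumerate}
Here $\rho$ denotes the spectral radius.
\end{thm}

\subsection{Conventions}

Rings are commutative and noetherian, and $(R,\m,k)$ is a local ring with completion $\widehat{R}$.
Complexes are indexed cohomologically.
We regard $\D(R)$ as a thick subcategory of the derived category $D(R)$ of all $R$-modules.

For a sequence $y = (y_1,\dots,y_s)$ in $\m$ and a module $M$, the Koszul complex $K(y;M)$ sits in degrees $-s,\dots,0$.
We put $H_i(y;M) \coloneqq H^{-i}(K(y;M))$ and $K(y) \coloneqq K(y;R)$.
For two sequences of positive numbers, $a_n \asymp b_n$ means that both $a_n/b_n$ and $b_n/a_n$ are bounded.

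Our notation is collected below.
\begin{center}
\begin{tabular}{|c|c|c|}\hline
$\delta_t$ & complexity & Definition \ref{complexity}\\ \hline
$h_t$, $h_t^\mathrm{pol}$ & categorical and polynomial entropy & Definition \ref{cat-ent}\\ \hline
$m_t$, $w$ & mass and width & Definition \ref{mass}\\ \hline
$e(I;M)$ & Hilbert--Samuel multiplicity & Section \ref{mult-sec}\\ \hline
$L(y;M)$ & total length of Koszul homology & Section \ref{koszul-sec}\\ \hline
$A_\varphi$ & degree matrix & Definition \ref{deg-matrix}\\ \hline
\end{tabular}
\end{center}

\section{Categorical and local invariants}

\subsection{Categorical entropy}

\begin{dfn}[{\cite{DHKK}}]\label{complexity}
Let $G,E$ be objects of a triangulated category.
Consider all sequences of morphisms
\begin{equation*}
0 = F_0 \to F_1 \to \cdots \to F_s \cong E \oplus E',
\end{equation*}
where $E'$ is arbitrary and the cone of $F_{i-1} \to F_i$ is isomorphic to $G[n_i]$.
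The {\em complexity} $\delta_t(G,E) \in [0,\infty]$ is the infimum of $\sum_{i=1}^s e^{n_it}$ over all such sequences.
The object $G$ is a {\em split-generator} if such a sequence exists for every $E$.
\end{dfn}

We will use the following formal properties.

\begin{lem}[{see \cite[Section 2]{DHKK}}]\label{formal}
The complexity satisfies the following:
\begin{enumerate}
\item $\delta_t(G,E[1]) = e^t\delta_t(G,E)$ and $\delta_t(G,E) \leq \delta_t(G,E \oplus E')$.
\item $\delta_t(G,E_2) \leq \delta_t(G,E_1) + \delta_t(G,E_3)$ for an exact triangle $E_1 \to E_2 \to E_3 \to E_1[1]$.
\item $\delta_t(G,E) \leq \delta_t(G,G')\,\delta_t(G',E)$ whenever both factors are finite.
\item $\delta_t(\Phi G,\Phi E) \leq \delta_t(G,E)$ for an exact functor $\Phi$.
\end{enumerate}
\end{lem}

\begin{dfn}[{\cite{DHKK,FFO}}]\label{cat-ent}
Let $\Phi$ be an exact endofunctor of a triangulated category with a split-generator $G$.
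Its {\em categorical entropy} is
\begin{equation*}
h_t(\Phi) \coloneqq \lim_{n \to \infty} \frac{\log\delta_t(G,\Phi^nG)}{n}.
\end{equation*}
When this is finite, its {\em polynomial entropy} is
\begin{equation*}
h_t^\mathrm{pol}(\Phi) \coloneqq \limsup_{n \to \infty} \frac{\log\delta_t(G,\Phi^nG) - nh_t(\Phi)}{\log n}.
\end{equation*}
\end{dfn}

The first limit exists by Lemma \ref{formal} (3), (4) and Fekete's lemma.
For two split-generators $G,G'$ and any exact endofunctor $\Phi$, the same two properties give
\begin{equation}\label{change}
\delta_t(G',\Phi G') \leq \delta_t(G',G)\,\delta_t(G,G')\,\delta_t(G,\Phi G).
\end{equation}
Hence neither entropy depends on $G$.

\subsection{Mass and width}

\begin{dfn}\label{mass}
The {\em mass} of $E \in \D(R)$ is
\begin{equation*}
m_t(E) \coloneqq \sum_{i \in \mathbb{Z}} \ell(H^i(E))\,e^{-it}.
\end{equation*}
The {\em width} $w(E)$ is the smallest value of $b-a$, for integers $a \leq b$, such that $E$ is isomorphic in $D(R)$ to a complex of finite free modules concentrated in degrees $a,\dots,b$.
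\end{dfn}

The next inequality is the one underlying the lower bounds in \cite{Ike,MM}.

\begin{lem}\label{lower}
If $G,E \in \D(R)$ and $\delta_t(G,E) < \infty$, then $m_t(E) \leq m_t(G)\,\delta_t(G,E)$.
\end{lem}

\begin{proof}
The mass is additive on direct sums and satisfies $m_t(G[n]) = e^{nt}m_t(G)$.
By the long exact cohomology sequence it is subadditive on exact triangles.
A sequence as in Definition \ref{complexity} therefore gives
\begin{equation*}
m_t(E) \leq m_t(E \oplus E') \leq m_t(G)\sum_{i=1}^s e^{n_it}. \qedhere
\end{equation*}
\end{proof}

\subsection{Multiplicities}\label{mult-sec}

Let $A$ be a local ring of dimension $d$, $I$ be an ideal primary to its maximal ideal and $M$ be a finite $A$-module.
We write
\begin{equation*}
e(I;M) \coloneqq \lim_{\nu \to \infty} \frac{d!}{\nu^d}\,\ell(M/I^\nu M),
\end{equation*}
and we write $e(A)$ for $e(I;A)$ when $I$ is the maximal ideal.
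For a prime $\p \subset R$ and a sequence $y$ in $\m$ with $\ell(R/(\p+yR)) < \infty$, the symbol $e(y;R/\p)$ denotes the multiplicity of the ideal generated by $y$ in the ring $R/\p$.
Thus $e(y;R/\m) = 1$.

We recall three standard facts (see \cite[Section 14]{Mat} and \cite{Ser}):
\begin{itemize}
\item If $J \subset I$ is a {\em reduction}, meaning that $I^{\nu+1} = JI^\nu$ for some $\nu$, then $e(J;A) = e(I;A)$.
\item If $A$ is a domain, then $e(I;M) = \mathrm{rank}(M)\,e(I;A)$.
\item If $z$ is a system of parameters of $A$, then
\begin{equation}\label{serre}
e(zA;A) = \sum_i (-1)^i \ell(H_i(z;A)).
\end{equation}
\end{itemize}

Multiplicity and colength are related by the next two theorems.
The second one is needed only in Section \ref{deg-sec}.

\begin{thm}[Lech's inequality {\cite{Lec}}]\label{lech}
For $A$, $d$ and $I$ as above, we have
\begin{equation*}
e(I;A) \leq d!\,e(A)\,\ell(A/I).
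\end{equation*}
\end{thm}

\begin{thm}[{\cite{KMQSY}}]\label{sv}
Suppose the completion of $A$ is equidimensional.
Then there is a constant $C$ such that $\ell(A/I) \leq C\,e(I;A)$ for every ideal $I$ primary to the maximal ideal.
\end{thm}

We also need a uniform annihilator of higher Koszul homology.
This goes back to Roberts \cite{Rob}; we include the short argument.

\begin{lem}\label{annihilator}
Let $A$ be a complete local domain of dimension $d \geq 1$ with maximal ideal $\mathfrak{n}$.
There is an element $0 \neq c \in \mathfrak{n}$ such that $cH_i(z;A) = 0$ for every $i \geq 1$ and every system of parameters $z$ of $A$.
\end{lem}

\begin{proof}
Write $A = Q/P$ with $Q$ complete regular local of dimension $q$.
By local duality, $H^j_\mathfrak{n}(A)$ is the Matlis dual of the finite $A$-module $\mathrm{Ext}_Q^{q-j}(A,Q)$.
For $j<d$ this module vanishes after localizing at $P$, because $Q_P$ is regular of dimension $q-d < q-j$.
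So $H^j_\mathfrak{n}(A)$ is killed by some $0 \neq c_j \in \mathfrak{n}$.

Since $K(z;A)$ has finite length cohomology, it is isomorphic to $K(z;A) \otimes_A^\LL \mathbb{R}\Gamma_\mathfrak{n}(A)$.
This gives a bounded spectral sequence
\begin{equation*}
H_a(z;H^j_\mathfrak{n}(A)) \Longrightarrow H_{a-j}(z;A) \qquad (0 \leq a,j \leq d).
\end{equation*}
If $a-j = i \geq 1$ then $j<d$.
Hence $H_i(z;A)$ has a filtration whose factors are killed by $c_0,\dots,c_{d-1}$ respectively, and we can take $c \coloneqq c_0 \cdots c_{d-1}$.
\end{proof}

\section{Comparison theorems}

\subsection{Complexity and mass}\label{mass-sec}

By Cohen's structure theorem there is a surjection $V[[X_1,\dots,X_s]] \to \widehat{R}$ sending the variables to a chosen set of generators of $\m$.
Here $V$ is either a field or a complete discrete valuation ring whose maximal ideal is generated by a prime number $p$.
In the second case we add $p$ to the list of generators.
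In both cases we obtain
\begin{itemize}
\item a sequence $x = (x_1,\dots,x_q)$ of elements of $R$ generating $\m$,
\item a regular local ring $Q$ with a regular system of parameters $u = (u_1,\dots,u_q)$,
\item a surjection $Q \to \widehat{R}$ sending each $u_i$ to $x_i$.
\end{itemize}
We fix these data and put
\begin{equation*}
\gamma(t) \coloneqq e^t\left(m_t(K(x))-1\right).
\end{equation*}
Since $H^0(K(x)) = k$, we have $\gamma(t) \geq 0$.
We use the convention $\gamma(t)^0 = 1$.

The idea is to take composition series over $Q$, where $k$ is perfect, and to extend scalars.
This builds an approximation of a given complex.
We then correct the error by an Adams tower, a standard device (see for instance \cite{Chr}).
The number of steps in the tower will depend only on the width.

\begin{thm}\label{mass-thm}
Let $G = K(x)$.
For every $E \in \D(R)$ and $t \in \mathbb{R}$, we have
\begin{equation*}
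\frac{m_t(E)}{m_t(G)} \leq \delta_t(G,E) \leq m_t(E) \sum_{j=0}^{\lfloor w(E)/2 \rfloor} \gamma(t)^j.
\end{equation*}
In particular, $G$ is a split-generator of $\D(R)$.
\end{thm}

\begin{proof}
By Lemma \ref{lower} it is enough to prove the second inequality.

(1)
We first reduce to the complete case.
Since $\widehat{R}$ is flat over $R$ and $E$ has finite length cohomology, the map $E \to \widehat{E} \coloneqq E \otimes_R \widehat{R}$ is an isomorphism in $D(R)$.
The same holds for $G$.
Moreover $m_t(\widehat{E}) = m_t(E)$ and $w(\widehat{E}) \leq w(E)$.
Restriction of scalars turns a sequence as in Definition \ref{complexity} for $(\widehat{G},\widehat{E})$ into one for $(G,E)$ in $D(R)$.
All its terms and their summands lie in $\D(R)$, because $\D(R)$ is thick.
Thus $\delta_t(G,E) \leq \delta_t(\widehat{G},\widehat{E})$, and we may assume $R = \widehat{R}$.

(2)
For $X \in \D(R)$ put $TX \coloneqq R \otimes_Q^\LL X$, with $R$ acting on the left factor.
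Complete the counit $TX \to X$ to an exact triangle
\begin{equation}\label{triangle}
\Omega X \to TX \to X \to \Omega X[1]
\end{equation}
in $D(R)$.
We claim that $TX$ and $\Omega X$ belong to $\D(R)$, and that:
\begin{enumerate}
\item[(a)] $\delta_t(G,TX) \leq m_t(X)$.
\item[(b)] $m_t(\Omega X) \leq (m_t(G)-1)\,m_t(X)$.
\item[(c)] If $H^i(X) = 0$ for $i > b$, then $H^i(\Omega X) = 0$ for $i > b-1$.
\end{enumerate}

By truncating and taking composition series, we see that $X$ is an iterated extension in $D(Q)$ of objects $k[-i]$, where $k[-i]$ occurs $\ell(H^i(X))$ times.
As $K(u;Q)$ is a free resolution of $k$ over $Q$, we have $R \otimes_Q^\LL k \cong G$.
So $TX$ is an iterated extension of objects $G[-i]$ with the same multiplicities.
This proves (a) and shows that $TX$, hence also $\Omega X$, lies in $\D(R)$.

In $D(Q)$ the counit is split by the unit $X \to R \otimes_Q^\LL X$.
So it is surjective on cohomology, and \eqref{triangle} yields short exact sequences
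\begin{equation}\label{ses}
0 \to H^i(\Omega X) \to H^i(TX) \to H^i(X) \to 0.
\end{equation}
Together with Lemma \ref{lower} and (a), this gives
\begin{equation*}
m_t(\Omega X) = m_t(TX) - m_t(X) \leq m_t(G)\,m_t(X) - m_t(X),
\end{equation*}
which is (b).

Under the hypothesis of (c), we have $H^i(TX) = 0$ for $i>b$ and $H^b(TX) = R \otimes_Q H^b(X)$.
Since $Q \to R$ is surjective, the multiplication $R \otimes_Q H^b(X) \to H^b(X)$ is bijective.
Thus (c) follows from \eqref{ses}.

(3)
Represent $E$ by a complex of finite free modules in degrees $a,\dots,b$ with $b-a = w(E)$.
Define $X_0 \coloneqq E$ and $X_{j+1} \coloneqq \Omega X_j$.
The connecting morphisms of \eqref{triangle} compose to morphisms
\begin{equation*}
\theta_j : E = X_0 \to X_1[1] \to \cdots \to X_j[j].
\end{equation*}
Put $F_j \coloneqq \mathrm{Cone}(\theta_j)[-1]$, so that $F_0 = 0$.
The octahedral axiom gives exact triangles
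\begin{equation}\label{tower}
F_j \to F_{j+1} \to (TX_j)[j] \to F_j[1].
\end{equation}

Let $N \coloneqq \lfloor w(E)/2 \rfloor + 1$.
By (c), the cohomology of $X_N[N]$ lies in degrees at most $b-2N$, and $b-2N<a$.
So $X_N[N]$ is isomorphic to a complex which is zero in all degrees $\geq a$.
As $E$ is a bounded complex of free modules in degrees $\geq a$, it follows that $\theta_N = 0$.
Therefore $E$ is a direct summand of $F_N$.
Using Lemma \ref{formal}, \eqref{tower}, (a) and (b), we conclude that
\begin{equation*}
\delta_t(G,E) \leq \sum_{j=0}^{N-1} e^{jt}\,\delta_t(G,TX_j) \leq \sum_{j=0}^{N-1} e^{jt}\,m_t(X_j) \leq m_t(E) \sum_{j=0}^{N-1} \gamma(t)^j. \qedhere
\end{equation*}
\end{proof}

\subsection{Koszul homology and colength}\label{koszul-sec}

For a finite $R$-module $M$ and a sequence $y$ in $\m$ with $\ell(M/yM) < \infty$, put
\begin{equation*}
L(y;M) \coloneqq \sum_i \ell(H_i(y;M)) < \infty.
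\end{equation*}
This function of $M$ is subadditive on short exact sequences.
We first bound it by multiplicities along finitely many subvarieties, which can be chosen independently of $y$.

\begin{prop}\label{koszul-prop}
Suppose $R$ is complete and $k$ is infinite, and fix $r \geq 0$.
For every finite $R$-module $M$ there are a finite set $\Lambda(M) \subset \mathrm{Supp}\,M$ and a constant $C(M) \geq 0$ such that
\begin{equation*}
L(y;M) \leq C(M) \sum_{\q \in \Lambda(M)} e(y;R/\q)
\end{equation*}
for every sequence $y$ of at most $r$ elements of $\m$ with $\ell(M/yM) < \infty$.
\end{prop}

\begin{proof}
We use induction on $\dim M$.
The module $M$ has a finite filtration with factors $R/\p$, where $\p \in \mathrm{Supp}\,M$.
By subadditivity it is enough to treat $M = A \coloneqq R/\p$.
Let $d \coloneqq \dim A$.
If $d=0$, then $A=k$ and $L(y;k) \leq 2^r = 2^r e(y;R/\m)$.

Assume $d \geq 1$ and take $c$ as in Lemma \ref{annihilator}.
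The module $A/cA$ has dimension $d-1$, so $\Lambda(A/cA)$ and $C(A/cA)$ are already defined.
Set
\begin{equation*}
\Lambda(A) \coloneqq \{\p\} \cup \Lambda(A/cA).
\end{equation*}

(1)
Let $y = (y_1,\dots,y_s)$ be as in the statement and put $I \coloneqq yR$.
Then $d \leq s \leq r$.
We choose a simultaneous reduction of $I$, following Northcott--Rees \cite{NR}.
For $\q \in \Lambda(A)$, the fiber cone
\begin{equation*}
\bigoplus_{\nu \geq 0} I^\nu(R/\q) \big/ \m I^\nu(R/\q)
\end{equation*}
is a graded $k$-algebra generated in degree one by the classes of $y_1,\dots,y_s$.
Its dimension is $\dim R/\q \leq d$.
So its quotient by $d$ general linear combinations of these classes is finite dimensional.
By Nakayama's lemma, lifts of such combinations generate a reduction of $I(R/\q)$.

Since $k$ is infinite and $\Lambda(A)$ is finite, one general choice works for all $\q$.
Hence there is a matrix in $GL_s(R)$ which transforms $y$ into a sequence $(z,y')$, where $z = (z_1,\dots,z_d)$ generates a reduction of $I(R/\q)$ for every $\q \in \Lambda(A)$.
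In particular, $z$ is a system of parameters of $A$, and
\begin{equation}\label{same-mult}
e(z;R/\q) = e(y;R/\q) \qquad (\q \in \Lambda(A)).
\end{equation}
The complex $K(y;A) \cong K(z;A) \otimes_R K(y')$ is an iterated extension of $2^{s-d}$ shifts of $K(z;A)$.
Thus
\begin{equation}\label{drop}
L(y;A) \leq 2^r L(z;A).
\end{equation}

(2)
The exact sequence $0 \to A \xrightarrow{c} A \to A/cA \to 0$ gives injections
\begin{equation*}
H_i(z;A)/cH_i(z;A) \hookrightarrow H_i(z;A/cA).
\end{equation*}
For $i \geq 1$ the source is $H_i(z;A)$, by the choice of $c$.
Combining this with \eqref{serre}, we get
\begin{equation*}
L(z;A) = e(z;A) + 2\sum_{i \text{ odd}} \ell(H_i(z;A)) \leq e(z;A) + 2L(z;A/cA).
\end{equation*}
Now apply the induction hypothesis to the module $A/cA$ and the sequence $z$.
By \eqref{same-mult} and \eqref{drop}, we obtain
\begin{equation*}
L(y;A) \leq 2^r \Big( e(y;R/\p) + 2C(A/cA) \sum_{\q \in \Lambda(A/cA)} e(y;R/\q) \Big).
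\end{equation*}
So we may take $C(A) \coloneqq 2^r(1+2C(A/cA))$.
\end{proof}

\begin{thm}\label{koszul-thm}
Let $R$ be any local ring and $r \geq 0$.
There is a constant $C$ such that
\begin{equation*}
L(y;R) \leq C \cdot \ell(R/yR)
\end{equation*}
for every sequence $y$ of at most $r$ elements generating an $\m$-primary ideal.
\end{thm}

\begin{proof}
Let $R'$ be the completion of $R[X]_{\m R[X]}$.
It is flat over $R$ and its maximal ideal is $\m R'$, so extension of scalars to $R'$ preserves both sides of the inequality.
We may therefore assume that $R$ is complete and $k$ is infinite.
For each $\q \in \Lambda(R)$, Theorem \ref{lech} gives
\begin{equation*}
e(y;R/\q) \leq (\dim R/\q)!\; e(R/\q)\; \ell(R/(\q+yR)) \leq (\dim R/\q)!\; e(R/\q)\; \ell(R/yR).
\end{equation*}
The set $\Lambda(R)$ is finite and independent of $y$, so the theorem follows from Proposition \ref{koszul-prop}.
\end{proof}

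\subsection{Equality of the two entropies}

We can now determine the complexity of a Koszul complex up to a bounded factor.

\begin{cor}\label{koszul-cor}
For every $r \geq 0$ and $t \in \mathbb{R}$ there is a constant $C \geq 1$ such that
\begin{equation*}
C^{-1}\ell(R/yR) \leq \delta_t(K(x),K(y)) \leq C\,\ell(R/yR)
\end{equation*}
for every sequence $y$ of at most $r$ elements generating an $\m$-primary ideal.
\end{cor}

\begin{proof}
The complex $K(y)$ has width at most $r$.
Its cohomology lies in degrees $-r,\dots,0$, and $H^0(K(y)) = R/yR$.
Hence
\begin{equation*}
\ell(R/yR) \leq m_t(K(y)) \leq \max\{1,e^{rt}\}\,L(y;R).
\end{equation*}
Now apply Theorems \ref{mass-thm} and \ref{koszul-thm}.
\end{proof}

\begin{thm}\label{main-thm}
Let $R$ be a noetherian local ring, $G$ be a split-generator of $\D(R)$ and $t \in \mathbb{R}$.
Then we have the following:
\begin{enumerate}
\item There is a constant $C \geq 1$ such that $C^{-1}\lambda(\varphi) \leq \delta_t(G,\LL\varphi^*G) \leq C\lambda(\varphi)$ for every endomorphism $\varphi$ of finite length of $R$.
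\item $h_t(\LL\varphi^*) = \hloc(\varphi)$ for every such $\varphi$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)
The factor in \eqref{change} does not depend on the functor, so we may assume $G = K(x)$.
Then
\begin{equation*}
\LL\varphi^*G \cong K(\varphi(x_1),\dots,\varphi(x_q)).
\end{equation*}
This is the Koszul complex on $q$ elements generating the $\m$-primary ideal $\varphi(\m)R$.
The assertion is thus Corollary \ref{koszul-cor} with $r=q$.

(2)
We have $(\LL\varphi^*)^n \cong \LL(\varphi^n)^*$, and each $\varphi^n$ is of finite length.
Applying (1) to these maps gives
\begin{equation}\label{asymp}
\delta_t(G,(\LL\varphi^*)^nG) \asymp \lambda(\varphi^n).
\end{equation}
Take logarithms, divide by $n$ and let $n \to \infty$.
\end{proof}

\subsection{Comparison with degrees}\label{deg-sec}

Let $\varphi$ be of finite length and assume that $f \coloneqq [k:\varphi(k)]$ is finite.
Then $R/\varphi(\m)R$ is finite dimensional over $k$ acting through $\varphi$.
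Hence the induced endomorphism $\widehat{\varphi}$ of $\widehat{R}$ is module-finite \cite[Theorem 8.4]{Mat}.
For a prime $\p \subset \widehat{R}$, let $\kappa(\p)$ be the fraction field of $\widehat{R}/\p$.

\begin{dfn}\label{deg-matrix}
Let $\p_1,\dots,\p_s$ be the minimal primes of $\widehat{R}$.
The {\em degree matrix} $A_\varphi = (a_{ij})$ is the $s \times s$ matrix given by
\begin{equation*}
a_{ij} \coloneqq
\begin{cases}
[\kappa(\p_j):\kappa(\p_i)]/f & \text{if } \widehat{\varphi}^{-1}(\p_j) = \p_i,\\
0 & \text{otherwise},
\end{cases}
\end{equation*}
where the field extension is the one induced by $\widehat{\varphi}$.
\end{dfn}

The relation between local entropy and degree was already studied in \cite{MMS}.
Theorems \ref{lech} and \ref{sv} let us treat it without any Cohen--Macaulay assumption, and \eqref{asymp} transfers the outcome to the category.

\begin{thm}\label{deg-thm}
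Suppose $[k:\varphi(k)] < \infty$.
For every split-generator $G$ of $\D(R)$ and every $t \in \mathbb{R}$, we have
\begin{equation*}
\delta_t(G,(\LL\varphi^*)^nG) \asymp \rho(A_\varphi)^n.
\end{equation*}
In particular, $h_t(\LL\varphi^*) = \log\rho(A_\varphi)$ and $h_t^\mathrm{pol}(\LL\varphi^*) = 0$.
Moreover $\rho(A_\varphi)^r$ is a positive integer for some $1 \leq r \leq s$.
\end{thm}

\begin{proof}
By \eqref{asymp} we have to estimate $\lambda(\varphi^n)$, so we may assume that $R$ is complete.
For a prime $\p$ put
\begin{equation*}
\lambda_n(\p) \coloneqq \ell\big(R/(\p+\varphi^n(\m)R)\big).
\end{equation*}
This is non-decreasing in $n$.
Every factor of a prime filtration of $R$ is a quotient of some $R/\p_i$.
Therefore
\begin{equation}\label{components}
\lambda(\varphi^n) \asymp \max_i \lambda_n(\p_i).
\end{equation}
Call a minimal prime $\p$ {\em periodic} if it lies on a cycle of minimal primes for the map $\q \mapsto \varphi^{-1}(\q)$.

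(1)
We show that the periodic primes control the maximum in \eqref{components}.
For each minimal prime $\p$, choose a minimal prime $\sigma(\p) \subset \varphi^{-1}(\p)$.
Since $\varphi$ is finite,
\begin{equation*}
\dim R/\sigma(\p) \geq \dim R/\varphi^{-1}(\p) = \dim R/\p,
\end{equation*}
with equality only if $\sigma(\p) = \varphi^{-1}(\p)$.
Equality must hold along every cycle of $\sigma$.
As $\sigma^s(\p)$ lies on such a cycle, it is periodic.

The map $\varphi^s$ induces a local homomorphism $R/\sigma^s(\p) \to R/\p$.
Extend scalars along it in a composition series of $R/(\sigma^s(\p)+\varphi^n(\m)R)$.
By right exactness we get
\begin{equation}\label{to-periodic}
\lambda_n(\p) \leq \lambda_{n+s}(\p) \leq \lambda(\varphi^s)\,\lambda_n(\sigma^s(\p)).
\end{equation}

(2)
Let $\p$ be periodic, on a cycle of length $r$, and put $B \coloneqq R/\p$.
Then $\varphi^r$ induces a finite injective endomorphism $\psi$ of $B$.
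Set
\begin{equation*}
d_\p \coloneqq [\kappa(\p):\psi(\kappa(\p))]/f^r.
\end{equation*}
Let $\psi_*B$ denote $B$ regarded as a module over itself through $\psi$.
For an ideal $I$ of $B$ primary to the maximal ideal, we have
\begin{equation*}
\ell(\psi_*B/I^\nu\psi_*B) = f^r\,\ell(B/\psi(I)^\nu B).
\end{equation*}
The module $\psi_*B$ has rank $f^rd_\p$, so $e(\psi(I)B;B) = d_\p\,e(I;B)$.
By induction,
\begin{equation*}
e(\psi^j(\m B)B;B) = d_\p^j\,e(B) \qquad (j \geq 0).
\end{equation*}
All these numbers are integers, so the positive rational number $d_\p$ is an integer.
Since $B$ is a complete domain, Theorems \ref{lech} and \ref{sv} give $\lambda_{rj}(\p) \asymp d_\p^j$.
By monotonicity in $n$, it follows that
\begin{equation}\label{periodic}
\lambda_n(\p) \asymp d_\p^{n/r}.
\end{equation}

(3)
Each column of $A_\varphi$ has at most one non-zero entry.
So the non-zero eigenvalues of $A_\varphi$ come from the cycles of periodic primes.
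The product of the entries along the cycle through $\p$ is $d_\p$, and this cycle contributes the $r$-th roots of $d_\p$.
Hence $\rho(A_\varphi)$ is the largest of the numbers $d_\p^{1/r}$, which proves the last assertion.
Finally, \eqref{components}, \eqref{to-periodic} and \eqref{periodic} give $\lambda(\varphi^n) \asymp \rho(A_\varphi)^n$.
\end{proof}

\section{Remarks on the width}

\subsection{Necessity of a bound on the width}

The dependence on $w(E)$ in Theorem \ref{mass-thm} cannot be removed, even for artinian hypersurfaces.

\begin{ex}\label{width-ex}
Let $R = k[x]/(x^2)$, $Q = k[[x]]$ and $G = K(x)$.
For $w \geq 1$ consider the complex
\begin{equation*}
E_w \coloneqq \big( R \xrightarrow{x} R \xrightarrow{x} \cdots \xrightarrow{x} R \big)
\end{equation*}
with $w+1$ terms.
It has cohomology only at its two ends, and $m_0(E_w) = 2$.
The function $E \mapsto \sum_i \dim H^i(k \otimes_R^\LL E)$ is invariant under shifts, additive on sums and subadditive on triangles.
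It takes the value $2$ on $G$ and $w+1$ on $E_w$.
Since $\gamma(0) = 1$, this observation and Theorem \ref{mass-thm} give
\begin{equation*}
\frac{w+1}{2} \leq \delta_0(G,E_w) \leq w+2.
\end{equation*}
So here the upper bound of Theorem \ref{mass-thm} has the correct order of growth.
\end{ex}

\subsection{Other endofunctors}

Theorem \ref{mass-thm} also applies to functors which do not come from ring maps.
Let $\Phi$ be an exact endofunctor of $\D(R)$ and $G = K(x)$.
Put
\begin{equation*}
\mu_t(\Phi) \coloneqq \limsup_{n \to \infty} \frac{\log m_t(\Phi^nG)}{n}, \qquad \omega(\Phi) \coloneqq \limsup_{n \to \infty} \frac{w(\Phi^nG)}{n}.
\end{equation*}

\begin{prop}\label{general}
If $\omega(\Phi)$ is finite, then
\begin{equation*}
\mu_t(\Phi) \leq h_t(\Phi) \leq \mu_t(\Phi) + \frac{\omega(\Phi)}{2}\,\log\max\{1,\gamma(t)\}.
\end{equation*}
In particular, $h_t(\Phi) = \mu_t(\Phi)$ for all $t$ if the width of $\Phi^nG$ grows sublinearly.
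\end{prop}

\begin{proof}
Apply Theorem \ref{mass-thm} to $\Phi^nG$, and use
\begin{equation*}
\sum_{j=0}^{\lfloor w/2 \rfloor} \gamma(t)^j \leq \left( \frac{w}{2}+1 \right) \max\{1,\gamma(t)\}^{w/2}. \qedhere
\end{equation*}
\end{proof}

\section{Examples}

\subsection{Cones over polarized endomorphisms}

Let $X$ be a smooth projective variety of dimension $g$ over an algebraically closed field.
Let $F : X \to X$ be a morphism with $F^*\mathcal{L} \cong \mathcal{L}^{\otimes a}$ for an ample line bundle $\mathcal{L}$ and some $a \geq 1$.
Let $R$ be the local ring at the vertex of the cone $\mathrm{Spec} \bigoplus_{j \geq 0} H^0(X,\mathcal{L}^{\otimes j})$.
Pulling back sections defines an endomorphism $\varphi$ of finite length of $R$.

The completion of $R$ is a domain.
The self-map of the cone has degree $a \cdot \deg F = a^{g+1}$, and the vertex is the only preimage of the vertex.
So $A_\varphi = (a^{g+1})$, and Theorem \ref{deg-thm} gives
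\begin{equation*}
h_t(\LL\varphi^*) = (g+1)\log a.
\end{equation*}
For instance, take an abelian variety with a symmetric ample line bundle and let $F$ be multiplication by $n \geq 2$, so that $a = n^2$.
If $g \geq 2$, then $R$ is not Cohen--Macaulay, because $H^1(X,\mathcal{O}_X) \neq 0$.

\subsection{Reducible singularities}

\begin{ex}
Let $R = k[[x,y,z]]/(xy,xz)$, the union of a plane and a line.
For positive integers $a,b,c$, let $\varphi$ send $x,y,z$ to $x^a,y^b,z^c$.
Then $A_\varphi$ is diagonal with entries $bc$ and $a$, and
\begin{equation*}
h_t(\LL\varphi^*) = \log\max\{a,bc\}.
\end{equation*}
On the other hand, $e(\varphi^n(\m)R;R) = (bc)^n$.
So for $a>bc$ the entropy is carried by the component of smaller dimension, and the multiplicity on $R$ itself does not detect it.
This is why several primes are needed in Proposition \ref{koszul-prop}.
\end{ex}

\begin{ex}
Let $R = k[[x,y]]/(xy)$, and let $\varphi(x) = y$ and $\varphi(y) = x^2$.
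The two branches are exchanged, with degrees $1$ and $2$.
Hence $h_t(\LL\varphi^*) = \log\sqrt{2}$, so $\rho(A_\varphi)$ need not be an integer.
\end{ex}

\section{Further questions}

Theorem \ref{main-thm} makes no assumption on the residue field, but our definition of $A_\varphi$ requires $[k:\varphi(k)]$ to be finite.
We do not know whether the consequences of Theorem \ref{deg-thm} hold without this assumption: is $\exp(\hloc(\varphi))$ always a root of an integer, and does the polynomial entropy always vanish?
By \eqref{asymp}, both are now questions about the sequence $\lambda(\varphi^n)$ alone.

It would also be interesting to decide whether the first inequality in Proposition \ref{general} can be strict.
Example \ref{width-ex} separates complexity from mass for individual objects, but it does not produce an exponential gap along the orbit of an endofunctor.

\end{document}
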